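# A model-free bootstrap for linear spectral statistics in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Lopes proved that a parametric bootstrap is consistent for linear spectral statistics in high-dimensional elliptical models. They asked for a parametric bootstrap that is valid in a class unifying elliptical and independent-component models. We construct one that needs only moment bounds and has error $O_P(n^{-\alpha})$ for any prescribed $\alpha<1/2$. An explicit Gaussian version attains the rate $n^{-1/2}$ on a larger class, and this rate is optimal.

## 1. Introduction

Let $x_1,\dots,x_n$ be independent copies of $x\in\mathbb R^p$. Put $\Sigma=\mathbb E xx^\top$, $S=n^{-1}\sum_i x_ix_i^\top$ and $c=p/n$. Let $\Psi$ be the Marchenko–Pastur law determined by $c$ and the spectrum of $\Sigma$. For a fixed finite vector $f$ of real functions, we want to estimate from one sample the law of
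$$Z(f)=\operatorname{tr}f(S)-p\int f\,d\Psi .$$
This is the statistic $p\{T_n(f)-\vartheta_n(f)\}$ of [WL].

### Previous results

To my knowledge, the best bootstrap results for this problem are the following. Each proves consistency, without a rate, for one structural model.

- Lopes, Blandino and Aue [LBA] treat i.i.d. components, with either Gaussian kurtosis or a condition on the eigenvectors of $\Sigma$.
- Wang and Lopes [WL, Theorem 2] treat elliptical vectors $x=\xi\Sigma^{1/2}u$ with $\|\xi^2-p\|_{L^{4+\varepsilon}}\lesssim\sqrt p$. They assume analytic $f$, a limit of $p/n$ different from 1, and a regular limiting spectrum bounded away from 0.
- Dette and Rohde [DR] treat i.i.d. components with fourth moment 3, given a "representative subpopulation" of the coordinates.

Central limit theorems are known for independent components [BS04, NY], elliptical laws [HLLZ] and certain isotropic laws [GLPP]. Yin and Zhou [YZ] recently gave a general one, assuming stability of the fourth-cumulant kernel and confinement of the spectrum. They calibrate it from data for the sphericity null. Under concentration of quadratic forms alone, local laws are known [MM].

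### New results

For $K\ge1$, let $\mathcal P(K)$ be the class of laws with $p\le Kn$, $\|\Sigma\|\le K$ and $x=\Sigma^{1/2}y$, where $\mathbb Eyy^\top=I$ and
$$\|y^\top Ay-\operatorname{tr}A\|_{L^4}\le K\|A\|_F\quad\text{for all real symmetric }A.\tag{Q}$$
Define the fourth-cumulant tensor by
$$\kappa_{ijkl}=\mathbb Ex_ix_jx_kx_l-\Sigma_{ij}\Sigma_{kl}-\Sigma_{ik}\Sigma_{jl}-\Sigma_{il}\Sigma_{jk},$$
where the subscripts denote coordinates.

We use the metric $d(\mu,\nu)=\sup_h|\int h\,d\mu-\int h\,d\nu|$, over functions $h$ whose partial derivatives of orders $0,\dots,3$ are bounded by 1. By smoothing indicators, the Lévy–Prokhorov distance used in [WL] is at most a constant times $d^{1/4}$.

Section 2 defines two procedures. The first fits a law to the data and draws a bootstrap sample from it, giving $Z^*(f)$. The second is an explicit Gaussian law $\widehat{\mathcal N}_f$. Neither uses $K$ or any knowledge of the model.

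**Theorem 1 (bootstrap).** Fix $\alpha\in(0,1/2)$, $K$, $f\in C^\infty(\mathbb R)$ and $\delta>0$. There is $C$ such that, for every $n$ and every law in $\mathcal P(K)$ with $\|\kappa\|_F^2\le Kn^{2-\alpha}$,
$$\mathbb P\Big\{d\big(\mathcal L(Z(f)),\ \mathcal L(Z^*(f)\mid\text{data})\big)>Cn^{-\alpha}\Big\}\le\delta .$$

**Theorem 2 (explicit version).** For every $f\in C^\infty(\mathbb R)$ and every law in $\mathcal P(K)$, with no condition on $\kappa$,
$$\mathbb E\,d\big(\mathcal L(Z(f)),\widehat{\mathcal N}_f\big)\le C_{K,f}\,n^{-1/2}.$$
If $f'$ has compact support, the constant is polynomial in $K$.

**Theorem 3 (optimality).** Let $p=2n$ and $f(u)=u$. There are two elliptical laws with $\Sigma=I$, both in $\mathcal P(K)$ for an absolute $K$, with the following property. Under one of them, any given estimator of $\mathcal L(Z(f))$ has $d$-error at least $1/(44\sqrt n)$ with probability at least $1/4$.

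Condition (Q) fails for multivariate $t$ laws and for typical mixtures, where the variance of $Z(f)$ can be of order $n$ [LY]. The same variance estimator handles this regime for the mean-centered statistic.

**Theorem 4 (diverging variance).** Assume only that $p\le Kn$ and $\|u^\top x\|_{L^4}\le K|u|$ for all $u$. Let $f$ be scalar with $f'\in C_c^\infty$, let $\varsigma^2=\operatorname{Var}Z(f)>0$, and let $\hat\varsigma^2$ be the variance of $\widehat{\mathcal N}_f$. Then
$$\mathbb E\,d\Big(\mathcal L\big((Z(f)-\mathbb EZ(f))/\varsigma\big),\ N(0,\hat\varsigma^2/\varsigma^2)\Big)\le C_{K,f}/\varsigma .$$

Section 7 shows that Theorems 1 and 2 cover the following, for arbitrary bounded $\Sigma$:

- all the elliptical models of [WL];
- independent components with bounded eighth moments and arbitrary kurtoses;
- isotropic laws with a bounded Poincaré constant;
- any of these multiplied by a concentrated random radius.

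Thus Theorem 1 answers the question in the conclusion of [WL]. It also allows $p=n$, singular $\Sigma$ and non-analytic $f$, and no parameter has to converge.

There are two limitations. For independent components we need eight moments, whereas [DR] need four. We also make no claim about the cost of the fit in Theorem 1. The procedure of Theorem 2 needs no fit.

The proofs use the martingale method of [BS04], the Helffer–Sjöstrand formula as in [NY], and a discrete version of the characteristic flow that goes back to Pastur (see [MM]). The estimator is a jackknife whose Efron–Stein bias [ES] is computed and removed.

## 2. The procedures

Throughout, $z,w\in\mathbb C\setminus\mathbb R$, integrals in $z,w$ are area integrals, and $\operatorname{Log}$ is the principal branch. A prime on a $z$-dependent quantity means evaluation at $w$. Covariances are bilinear, without conjugation. Put
$$\langle z\rangle=\frac{(2+|z|)^2}{|\operatorname{Im}z|},\qquad \|M\|_{(L)}=\int\frac{|M(z)|}{\langle z\rangle^{L}},\qquad \|V\|_{(L)}=\iint\frac{|V(z,w)|}{\langle z\rangle^{L}\langle w\rangle^{L}}.$$

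### Test functions

Call $f$ *tame* if $g=f'\in C_c^\infty$. Fix a compactly supported almost analytic extension $\tilde g$ that commutes with conjugation, and set $\omega_f=\pi^{-1}\bar\partial\tilde g$. Then $|\omega_f|\le C_{f,L}\langle z\rangle^{-L}$ for every $L$. Integrating the Helffer–Sjöstrand formula gives
$$f(u)=\text{const}+\int\omega_f(z)\operatorname{Log}(u-z).\tag{1}$$

For kernels $M,V$, let $\mathcal N_f(M,V)$ be the Gaussian law with mean $\int\omega_fM$ and with covariance the positive part of $\iint\omega_f(z)\omega_f(w)^\top V(z,w)$. Taking the positive part is Lipschitz, so Gaussian interpolation gives
$$d\big(\mathcal N_f(M,V),\mathcal N_f(M_1,V_1)\big)\le C_{f,L}\big(\|M-M_1\|_{(L)}+\|V-V_1\|_{(L)}\big).\tag{2}$$

### Population kernels

Let $m(z)$ be the Stieltjes transform of the probability measure $(1-c)\delta_0+c\Psi$. Put $b=-zm$ and $D=(b\Sigma-z)^{-1}$, and define
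$$a=\frac{bb'}n\operatorname{tr}\Sigma D\Sigma D',\qquad \gamma=\frac{bb'}n\operatorname{Cov}(x^\top Dx,x^\top D'x),$$
$$\lambda=\frac{(bb')^2}{n^2}\big\langle\kappa,(D\otimes D\otimes D'\otimes D')\kappa\big\rangle,$$
$$V=\gamma-2a-2\operatorname{Log}(1-a)+\tfrac12\lambda,\qquad M(z)=-\tfrac12\operatorname{Log}(1-a(z,z))-\tfrac12V(z,z).\tag{3}$$

### Estimated kernels

Let $X$ have columns $v_i=x_i/\sqrt n$. Put $G=(X^\top X-z)^{-1}$, $\hat m=\operatorname{tr}G/n$ and $\ell_i=\operatorname{Log}G_{ii}$, and let $\bar\ell$ be the average of the $\ell_i$. Define
$$\hat J=\sum_i(\ell_i-\bar\ell)(\ell_i'-\bar\ell'),\qquad \hat t=\frac{\operatorname{tr}GG'}{n\hat m\hat m'}-1,\qquad Q=\sum_{i\ne j}(G_{ij}G'_{ij})^2,$$
$$\hat\lambda=\frac{Q}{(\hat m\hat m')^2}-\hat t(z,z)\,\hat t(w,w)-2\hat t^{\,2}.$$
Let $\Lambda(u)$ be the logarithm of the projection of $1+u$ onto the half-plane $\{\operatorname{Re}\ge1/2\}$. This function is 2-Lipschitz. Set
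$$\hat V=\hat J-\tfrac12\hat\lambda-2\hat t+2\Lambda(\hat t),\qquad \hat M(z)=\tfrac12\Lambda(\hat t(z,z))-\tfrac12\hat V(z,z).$$

For tame $f$, define $\widehat{\mathcal N}_f=\mathcal N_f(\hat M,\hat V)$.

For other $f$, fix cutoffs $\chi_T\in C_c^\infty$, $T\in\mathbb N$, that equal 1 on $[0,T]$ and all agree on $(-\infty,0]$. Put $f_T(u)=f(0)+\int_0^uf'\chi_T$. Replace $f$ by $f_{\hat T}$, where $\hat T=\lceil8(1+c)(\|S\|+1)\rceil$.

### The bootstrap

Let $r=\lceil n^{1/2-\alpha}\rceil$. A parameter is a pair $\theta=(\sigma,B)$, where $\sigma\in[0,\infty)^p$ and each row of $B\in\mathbb R^{p\times r}$ has $\ell^1$ norm at most 1. Write $|\theta|=\max(\|\sigma\|_\infty,\|B\|)$. Let $\mathbb P_\theta$ be the law of the vector with coordinates
$$e_j\sqrt{\sigma_j\,\big(1+(B\zeta)_j\big)},\qquad j=1,\dots,p,$$
where $e\in\{\pm1\}^p$ and $\zeta\in\{\pm1\}^r$ are independent and uniform. The vector $B\zeta$ replaces the single radius of an elliptical model.

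Let $m_\theta,M_\theta,V_\theta$ be the kernels of $\mathbb P_\theta$, with $\lambda$ omitted from (3). With $h_j=\sigma_jm_\theta/(1+\sigma_jm_\theta)$, they are determined by
$$a_\theta=h^\top h'/n,\qquad\gamma_\theta=h^\top BB^\top h'/n.$$
Define the discrepancy
$$\mathcal D_L(\theta)=\|m_\theta-\hat m\|_{(L)}+\|M_\theta-\hat M\|_{(L)}+\|V_\theta-\hat V\|_{(L)}.$$

**Algorithm.**

1. Find the least integer $\hat L\ge1$ for which some $\theta$ satisfies $|\theta|\le\hat L$ and $\mathcal D_{\hat L}(\theta)\le\hat Ln^{-\alpha}$. Let $\hat\theta$ be any measurable choice of such a $\theta$.
2. Draw $n$ independent vectors from $\mathbb P_{\hat\theta}$. Compute $Z^*(f)$ from them, centered with the Marchenko–Pastur law of $\hat\sigma$.

For fixed data, the estimated kernels are polynomially bounded in $\langle z\rangle\langle w\rangle$. Hence $\mathcal D_L(0)\to0$ as $L\to\infty$, and $\hat L$ exists. The fitted law does not depend on $f$.

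## 3. Resolvent estimates

In Sections 3–5 the law belongs to $\mathcal P(K)$. We write $U=O(\delta)$ if $|U|\le(K\langle z\rangle\langle w\rangle)^{c_0}\delta$ surely, for an absolute constant $c_0$. We write $U=O_q(\delta)$ if the $L^q$ norm of $U$ obeys this bound. The trace norm is $\|\cdot\|_1$. For bounds involving only $z$, we may assume $\eta=\operatorname{Im}z>0$ by conjugation.

We use the Efron–Stein inequality in the form $\operatorname{Var}U\le\sum_k\mathbb E|U-U_k|^2$, where $U_k$ does not depend on sample $k$. Set
$$\tau(A)=\frac{\operatorname{tr}\Sigma A}n,\qquad s(A,B)=\tau(A\Sigma B),\qquad \mathcal C(A,B)=\operatorname{Cov}(x^\top Ax,x^\top Bx).$$
With $\tau_0=\tau(D)$, the Marchenko–Pastur equation reads
$$b=\frac1{1+\tau_0},\qquad \operatorname{tr}D=p\int\frac{d\Psi(u)}{u-z}.$$

### Elementary facts

**Resolvents.** Both $b$ and $b/z$ have nonpositive imaginary part. Let $P=(W+\rho b\Sigma-z)^{-1}$, with $W$ real positive semidefinite and $\rho\in[0,1]$. Then $\|P\|\le1/\eta$, $\operatorname{Im}P\succeq0$ and $\operatorname{Im}(zP)\succeq0$. Therefore $1+\tau(P)$ and $1+v^\top Pv$, for real $v$, lie in the convex set
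$$\Omega=\{u:\operatorname{Im}u\ge0,\ \operatorname{Im}(zu)\ge\eta\}.$$
This set avoids $(-\infty,0]$, and $1/u=O(1)$ on it. So Taylor expansions of $1/u$ and $\operatorname{Log}u$ on $\Omega$ have $O(1)$ constants.

With $\beta=(1+v^\top Pv)^{-1}=O(1)$, the matrix $P_+=(P^{-1}+vv^\top)^{-1}$ satisfies
$$P_+=P-\beta Pvv^\top P,\qquad P_+v=\beta Pv,\qquad\|P_+-P\|_1\le2/\eta.\tag{4}$$

**Quadratic forms.** Let $v=x/\sqrt n$. For deterministic complex $N$ and $u$, (Q) gives
$$v^\top Nv-\tau(N)=O_4(\|N\|_F/n),\qquad u^\top v=O_8(|u|/\sqrt n).\tag{5}$$
Also $\tau(N)=O(\|N\|_F/\sqrt n)$ and $\mathcal C(A,B)=O(\|A\|_F\|B\|_F)$.

**Stability.** Assume $\Sigma\neq0$, since otherwise $a=0$. We have
$$\operatorname{Im}\tau_0=\tau\big(D^*(\eta-\Sigma\operatorname{Im}b)D\big),\qquad \operatorname{Im}b=-|b|^2\operatorname{Im}\tau_0.$$
Consequently
$$1-a(z,\bar z)=\frac{\eta\,\tau(D^*D)}{\operatorname{Im}\tau_0}\ge\frac{\eta}{\eta+K|b|}.$$
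Cauchy–Schwarz gives $|a(z,w)|^2\le a(z,\bar z)a(w,\bar w)$. Hence $|a|<1$ and $(1-|a|)^{-1}=O(1)$.

Put $t_\rho=a/(1-\rho a)$ and $t=t_1$. Then $\operatorname{Re}(1+t)>1/2$. Subtracting the equations $z=-1/m+n^{-1}\operatorname{tr}\Sigma(I+m\Sigma)^{-1}$ at $z$ and at $w$ gives
$$1+t=\frac{m-m'}{(z-w)mm'}.\tag{6}$$

**Fourth moments.** For symmetric $A,B$ we have $\langle\kappa,A\otimes B\rangle=\mathcal C(A,B)-2\operatorname{tr}\Sigma A\Sigma B$. So $\kappa$, viewed as a $p^2\times p^2$ matrix, has norm $O(1)$. The multilinear form
$$\Phi(A_1,\dots,A_4)=n^{-2}\langle\kappa,(A_1\otimes\dots\otimes A_4)\kappa\rangle=n^{-2}\operatorname{tr}\big[(A_1\otimes A_2)^\top\kappa(A_3\otimes A_4)\kappa\big]$$
is symmetric in its arguments, and
$$\Phi(A_1,\dots,A_4)=O\big(n^{-2}\|A_1\|_1\|A_2\|_1\|A_3\|\|A_4\|\big).\tag{7}$$

Let $A,B$ be deterministic and symmetric with norms $O(1)$, and let $\tilde v$ be an independent copy of $v$. Then
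$$n^2\,\mathbb E(v^\top A\tilde v)^2(v^\top B\tilde v)^2=s(A,A)s(B,B)+2s(A,B)^2+\Phi(A,A,B,B)+O(1/n).\tag{8}$$
To see this, write both fourth-moment tensors as $\kappa$ plus three pairings. Equal pairings give the $s$-terms, and the two copies of $\kappa$ give $\Phi$. Unequal pairings give $n^{-2}$ times a single trace. The mixed terms are $n^{-2}$ times $\kappa$ evaluated on two matrices of Frobenius norm $O(\sqrt n)$. These last two types are $O(1/n)$.

By (5), $\mathbb E(v^\top A\Sigma Av)(v^\top B\Sigma Bv)=s(A,A)s(B,B)+O(1/n)$. Subtracting this from (8) gives
$$\mathbb E\,\mathcal C(Avv^\top A,Bvv^\top B)=2s(A,B)^2+\Phi(A,A,B,B)+O(1/n).\tag{9}$$

### The flow

We replace the deterministic matrix $b\Sigma$ by the samples, one at a time. For $0\le j\le n$ and $\rho=j/n$, set
$$R_j=\Big(\sum_{k\le j}v_kv_k^\top+(1-\rho)b\Sigma-z\Big)^{-1}.$$
Then $R_0=D$, $R_n=(S-z)^{-1}$ and $\|R_j-R_{j-1}\|_1=O(1)$. A superscript $(k)$ deletes the term $v_kv_k^\top$.

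Write $R=R_j$ and $\beta_k=(1+v_k^\top R^{(k)}v_k)^{-1}$. The resolvent identity and (4) give, for every matrix $A$,
$$\operatorname{tr}A(R-D)=\sum_{k\le j}\Big\{b\,\tau(RAD)-\beta_kv_k^\top R^{(k)}ADv_k\Big\}.\tag{10}$$

**Lemma 5.** For deterministic $A$ with $\|A\|=O(1)$, we have $\operatorname{tr}A(R_j-D)=O_2(1)$. In particular $\|\mathbb ER_j-D\|_1=O(1)$.

*Proof.* Write $P=R^{(k)}$. By (4) and (5),
$$\operatorname{tr}A(R-P)=-\frac{\tau(PAP)}{1+\tau(P)}+O_2(n^{-1/2}).$$
Efron–Stein therefore gives $\operatorname{Var}\operatorname{tr}AR=O(1)$.

It follows that $v_k^\top Pv_k$ and $v_k^\top PADv_k$ have variances $O(1/n)$. Their means are $\mathbb E\tau(R)$ and $\mathbb E\tau(RAD)$, up to $O(1/n)$. Put $\delta_j=\mathbb E\tau(R)-\tau_0=O(1)$. Taylor expansion on $\Omega$ gives
$$\operatorname{Var}\beta_k=O(1/n),\qquad\mathbb E\beta_k=b-b^2\delta_j+O(|\delta_j|^2+1/n).$$
So (10) yields
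$$n^{-1}\mathbb E\operatorname{tr}A(R-D)=\rho b^2\delta_j\,\mathbb E\tau(RAD)+O(|\delta_j|^2+1/n).\tag{11}$$
In particular, the left side is $O(|\delta_j|+1/n)$ for every such $A$. Take $A=\Sigma$, and use this bound to replace $\mathbb E\tau(R\Sigma D)$ by $\tau(D\Sigma D)$. We get
$$(1-\rho a(z,z))\,\delta_j=O(|\delta_j|^2+1/n).$$

Thus there is $N=O(1)$, independent of $j$, such that
$$|\delta_j|\le N(|\delta_j|^2+1/n),\qquad|\delta_j-\delta_{j-1}|\le N/n,\qquad\delta_0=0.$$
Suppose $n\ge9N^2$. If $|\delta_{j-1}|\le2N/n$, then $|\delta_j|\le3N/n$, and the first inequality improves this to $|\delta_j|\le2N/n$. By induction $\delta_j=O(1/n)$. If $n<9N^2$, this conclusion is trivial. Now apply (11). ∎

Let $P$ be $R_j$ with at most two samples deleted. Lemma 5 shows that $\tau(P)-\tau_0$ is $O_2(1/n)$. It is also $O(1)$, hence $O_4(n^{-1/2})$. So if $v$ is independent of $(P,N)$ and $\|N\|_F=O(\sqrt n)$, then
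$$\beta=b+O_4(n^{-1/2}),\qquad\beta\,v^\top Nv=b\,\tau(N)+O_4(n^{-1/2}).\tag{12}$$

**Lemma 6.** Put $F(\rho)=\gamma+2(t_\rho-a)+\rho\lambda$. For $R=R_j$, with at most two samples deleted:

1. $bb'\,s(R,R')=t_\rho+O_2(n^{-1/2})$;
2. $(bb')^2\,\mathbb E\Phi(R,R,R',R')=\lambda+O(1/n)$;
3. $bb'\,\mathcal C(R,R')/n=F(\rho)+O_2(n^{-1/2})$.

*Proof.* By (4) and (7), deleting a sample changes each expression by at most the stated error. So assume that none is deleted.

(1) Efron–Stein and (4) give $\operatorname{Var}s(R,R')=O(1/n)$. Take $A=\Sigma R'\Sigma$ in (10), and write $P=R^{(k)}$, $v=v_k$. Expanding $R'$ by (4), the $k$-th summand is
$$b\tau(RAD)-\beta v^\top P\Sigma P'\Sigma Dv+\beta\beta'(v^\top P\Sigma P'v)(v^\top P'\Sigma Dv).$$
By (12), the first two terms cancel up to $O_2(n^{-1/2})$. By (12) and Lemma 5, the third is $a\,s(R,R')+O_1(n^{-1/2})$. Dividing (10) by $n$ and using Lemma 5 again,
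$$\mathbb Es(R,R')-s(D,D')=\rho a\,\mathbb Es(R,R')+O(n^{-1/2}).$$
This proves (1).

(2) For $k=1,\dots,j$ in turn, replace the common $k$-th sample in the four arguments by four independent copies. At step $k$, write each argument as its version without sample $k$ plus a rank-one term, and expand by multilinearity. Terms with at most one rank-one factor have the same expectation before and after the replacement. The others are $O(n^{-2})$ by (7). Hence
$$\mathbb E\Phi(R,R,R',R')=\Phi(\mathbb ER,\mathbb ER,\mathbb ER',\mathbb ER')+O(1/n).$$
By Lemma 5 and (7), replacing each argument by $D$ or $D'$ costs $O(1/n)$.

(3) If $\|B\|=O(1)$, then $\mathcal C(\cdot,B)=\operatorname{tr}(\cdot\,N_B)$ for a matrix $N_B$ with $\|N_B\|_F=O(\sqrt n)$.

Let $P=R^{(k)}$. By (4) and (5),
$$\mathcal C(R-P,P')=-\beta_kv_k^\top PN_{P'}Pv_k=O_2(1).$$
The same holds with $z,w$ exchanged, and $\mathcal C(R-P,R'-P')=O(1)$. Efron–Stein gives $\operatorname{Var}(\mathcal C(R,R')/n)=O(1/n)$.

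For the mean, let $P=R_j^{(j)}$, $v=v_j$ and $U=R_j-R_{j-1}$. Up to a matrix of norm $O(n^{-2})$,
$$U=-\beta Pvv^\top P+\frac bnP\Sigma P.$$
With $N=N_{R'_{j-1}}$, which is independent of $v$, (12) gives
$$\mathcal C(U,R'_{j-1})=-\beta v^\top PNPv+b\tau(PNP)+O(1/n)=O_2(n^{-1/2}).$$
The same holds for $\mathcal C(R_{j-1},U')$. Moreover $\|U\|_F=O(1)$ and $\|U+bPvv^\top P\|_F=O_2(n^{-1/2})$. So (9) and parts (1) and (2) give
$$bb'\,\mathbb E\,\mathcal C(U,U')=2t_\rho^2+\lambda+O(n^{-1/2}).$$
Thus $bb'\,\mathbb E\,\mathcal C(R_j,R_j')/n$ starts at $\gamma$ and has increments $(2t_\rho^2+\lambda)/n+O(n^{-3/2})$. Sum these, using $\partial_\rho t_\rho=t_\rho^2$. ∎

## 4. Gaussian approximation

**Proposition 7.** For tame $f$,
$$d\big(\mathcal L(Z(f)),\mathcal N_f(M,V)\big)\le C_fK^{c_0}n^{-1/2}.$$

*Proof.* Write $\operatorname{ld}A=\operatorname{tr}\operatorname{Log}A$ for matrices with spectrum in the open lower half-plane. By (1), $Z(f)=\int\omega_fY$, where
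$$Y(z)=\operatorname{ld}(S-z)-p\int\operatorname{Log}(u-z)\,d\Psi(u).$$
We claim that
$$p\int\operatorname{Log}(u-z)\,d\Psi(u)=\operatorname{ld}D^{-1}+n\operatorname{Log}(1+\tau_0)-nb\tau_0.$$
Indeed, both sides have derivative $-\operatorname{tr}D$, and both equal $p\operatorname{Log}(-z)+o(1)$ as $z\to i\infty$.

Let $P_j=R_j^{(j)}$, which depends only on $v_1,\dots,v_{j-1}$. The variables
$$\varepsilon_j=v_j^\top P_jv_j-\tau(P_j)=O_4(n^{-1/2})$$
are martingale differences. Integrating the derivative of $\operatorname{ld}$ along line segments gives
$$\operatorname{ld}R_j^{-1}-\operatorname{ld}P_j^{-1}=\operatorname{Log}(1+\tau(P_j)+\varepsilon_j),$$
$$\operatorname{ld}R_{j-1}^{-1}-\operatorname{ld}P_j^{-1}=b\tau(P_j)-\frac{b^2}{2n}s(P_j,P_j)+O(n^{-2}).$$
Subtract, sum over $j$, and expand the logarithm at $1+\tau_0$. The terms linear in $\tau(P_j)-\tau_0$ cancel. Since this difference is both $O_2(1/n)$ and $O(1)$, we obtain
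$$Y=\sum_jb\varepsilon_j-\frac12\sum_jb^2\varepsilon_j^2+\frac1{2n}\sum_jb^2s(P_j,P_j)+O_1(n^{-1/2}).$$

Let $\mathbb E_{j-1}$ condition on the first $j-1$ samples. By Lemma 6(3) and (3),
$$bb'\,\mathbb E_{j-1}\varepsilon_j\varepsilon_j'=\frac{F(j/n)}n+O_2(n^{-3/2}),\qquad\int_0^1F(\rho)\,d\rho=V.\tag{13}$$
By orthogonality, $\sum_j(\varepsilon_j^2-\mathbb E_{j-1}\varepsilon_j^2)=O_2(n^{-1/2})$. Using also Lemma 6(1) and $\int_0^1t_\rho\,d\rho=-\operatorname{Log}(1-a)$, we get
$$Y=M+\sum_jb\varepsilon_j+O_1(n^{-1/2}).$$

Integrate against $\omega_f$, which absorbs all powers of $\langle z\rangle$. For the rest of the proof, implied constants are $C_fK^{c_0}$. The real martingale differences $\xi_j=\int\omega_fb\varepsilon_j$ satisfy $\mathbb E|\xi_j|^3\lesssim n^{-3/2}$. With $V_j=\mathbb E\xi_j\xi_j^\top$, (13) gives
$$\mathbb E\big\|\mathbb E_{j-1}\xi_j\xi_j^\top-V_j\big\|\lesssim n^{-3/2},\qquad\Big\|\sum_jV_j-\iint\omega_f(z)\omega_f(w)^\top V\Big\|\lesssim n^{-1/2}.$$
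Replace $\xi_n,\xi_{n-1},\dots,\xi_1$ in turn by independent $N(0,V_j)$ vectors. By third-order Taylor expansion, each replacement changes the expectation of a test function for $d$ by $\lesssim n^{-3/2}$. The Gaussian comparison used for (2) finishes the proof. ∎

## 5. Accuracy of the estimated kernels

Let $\mathcal E=\{\operatorname{tr}S\le2K^2n\}$. By (Q) and Chebyshev's inequality, $\mathbb P(\mathcal E^c)\le K/n^2$.

**Proposition 8.** Each of $\hat m-m$, $(\hat M-M)1_{\mathcal E}$ and $(\hat V-V)1_{\mathcal E}$ is $O_1(n^{-1/2})$.

*Proof.* Here $R=R_n$ and $q_i=v_i^\top R^{(i)}v_i$. The identity $G=z^{-1}(X^\top RX-I)$ and (4) give, for $i\ne j$,
$$G_{ii}=-\frac{\beta_i}z,\qquad G_{ij}=\frac{\beta_i}z\,v_i^\top R^{(i)}v_j=\frac{\beta_i\beta_j^{(i)}}z\,v_i^\top R^{(ij)}v_j.\tag{14}$$
Since $|R^{(i)}v_j|\le\sup_{u\ge0}\sqrt u/|u-z|=O(1)$, (5) gives
$$G_{ij}=O_8(n^{-1/2}).\tag{15}$$

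**Step 1: $\hat m$ and $\hat t$.** By Lemma 5, $\hat m-m=n^{-1}\operatorname{tr}(R-D)=O_2(1/n)$. The divided difference of $\hat m-m$ at $z,w$ obeys the same bound. This is immediate if $|z-w|\ge\eta/4$, and otherwise follows from Cauchy's formula on the circle of radius $\eta/2$ about $z$.

On $\mathcal E$, Jensen's inequality gives $\operatorname{Im}\hat m\ge\eta(|z|+2K^2)^{-2}$. Also $1/m=-z(1+\tau_0)=O(1)$, and $n^{-1}\operatorname{tr}GG'$ is the divided difference of $\hat m$. So (6) yields
$$(\hat t-t)1_{\mathcal E}=O_2(1/n).$$

**Step 2: $\hat J$.** Suppose that $U_i$ and $U_i^{(j)}$ have mean zero given all samples other than $i$, and that $U_i^{(j)}$ does not depend on sample $j$. Then, for $i\ne j$,
$$\mathbb EU_i\overline{U_j}=\mathbb E\big(U_i-U_i^{(j)}\big)\overline{\big(U_j-U_j^{(i)}\big)}.\tag{16}$$

Now let $\varepsilon_i=q_i-\tau(R^{(i)})=O_4(n^{-1/2})$. Deleting sample $j$ changes $\varepsilon_i$ by $O_4(1/n)$, by (4) and (5). So (16) gives $\sum_i\varepsilon_i=O_2(1)$.

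Next take $U_i=\varepsilon_i\varepsilon_i'-n^{-2}\mathcal C(R^{(i)},R'^{(i)})$. Then $U_i=O_2(1/n)$ and $U_i-U_i^{(j)}=O_2(n^{-3/2})$. So (16) gives $\sum_iU_i=O_2(n^{-1/2})$.

By (14), $\ell_i=-\operatorname{Log}(-z)-\operatorname{Log}(1+q_i)$. Expanding at $1+\tau_0$ gives $\ell_i-\bar\ell=-b\varepsilon_i+O_2(1/n)$. Therefore, by Lemma 6(3),
$$\hat J=bb'\sum_i\varepsilon_i\varepsilon_i'+O_1(n^{-1/2})=F(1)+O_1(n^{-1/2}).$$

**Step 3: the mean of $Q$.** In the last expression of (14), $v_i^\top R^{(ij)}v_j=O_8(n^{-1/2})$. By (12) and Cauchy–Schwarz, replacing the factors $\beta$ by $b$ changes $\mathbb E(G_{ij}G'_{ij})^2$ by $O(n^{-5/2})$. Now (8) and Lemma 6(1)–(2) give
$$\mathbb EQ=(mm')^2\big\{t(z,z)t(w,w)+2t^2+\lambda\big\}+O(n^{-1/2}).$$

**Step 4: the variance of $Q$.** Let $G^{(k)}$ be the Gram resolvent without sample $k$, padded with a zero row and column, and define $Q^{(k)}$ from it. The matrix
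$$\Delta=G-G^{(k)}=\big(G_{ik}G_{kj}/G_{kk}\big)_{ij}$$
has rank one and norm $O(1)$. Put $u_i^2=|\Delta_{ii}|+|\Delta'_{ii}|$. Then $|\Delta_{ij}|,|\Delta'_{ij}|\le u_iu_j$ and $\sum_iu_i^2=O(1)$.

Define three matrices with zero diagonal and off-diagonal entries
$$N_{ij}=|G_{ij}|^2+|G'_{ij}|^2,\qquad H_{ij}=G_{ij}(G'_{ij})^2,\qquad\tilde H_{ij}=G_{ij}^2G'_{ij}.$$
Their absolute row sums are $O(1)$.

Expand each summand of $Q-Q^{(k)}$ to first order in $(\Delta,\Delta')$. The remainder is $O(N_{ij}u_i^2u_j^2+u_i^4u_j^4)$ if $k\notin\{i,j\}$, and $O(N_{ij}^2)$ otherwise. Summing,
$$Q-Q^{(k)}=O\Big(|\operatorname{tr}H\Delta|+|\operatorname{tr}\tilde H\Delta'|+\sum_{i\ne k}(u_i^4+N_{ik}^2)\Big).$$
The right side is always $O(1)$.

By (5), the event $|v_k|^2>2K^2$ has probability $O(n^{-2})$. Off this event, $1/G_{kk}=-z(1+q_k)=O(1)$. Then $u_i^2=O(N_{ik})$ for $i\neq k$, and $\operatorname{tr}H\Delta=O(|(GHG)_{kk}|)$. By (15),
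$$\mathbb E\Big(\sum_iN_{ik}^2\Big)^2=O(n^{-2}),\qquad\sum_k\mathbb E|(GHG)_{kk}|^2=O\big(\mathbb E\|H\|_F^2\big)=O(1/n).$$
The same applies to $\tilde H$. Efron–Stein gives $\operatorname{Var}Q=O(1/n)$.

**Conclusion.** Steps 1, 3 and 4 give $(\hat\lambda-\lambda)1_{\mathcal E}=O_1(n^{-1/2})$. Since $\Lambda(t)=-\operatorname{Log}(1-a)$, we have
$$V=F(1)-\tfrac12\lambda-2t+2\Lambda(t).$$
Comparing with the definitions of $\hat V$ and $\hat M$ proves the proposition. ∎

## 6. Proofs of the theorems

### A norm bound

We use the following case of Tikhomirov [T, Theorem 1]. Let $u\in\mathbb R^N$ be centered and isotropic, with the eighth moments of its unit marginals at most $K_1$. For $2N$ independent copies, with probability at least $1-1/N$,
$$\Big\|\sum_iu_iu_i^\top\Big\|\le C_{K_1}\big(N+\max_i|u_i|^2\big).$$
Apply this to $y$, multiplied by an independent sign and padded with independent Gaussian coordinates to dimension $N=\max(p,n)$. Condition (Q) bounds the eighth moments, and it gives $\max_i|u_i|^2\le2N$ with probability at least $1-C_K/n$. Hence there is $T_0=T_0(K)$ such that, on $\mathcal P(K)$,
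$$\mathbb P(\|S\|>T_0)\le C_K/n,\qquad\operatorname{supp}\Psi\subset[0,T_0].\tag{17}$$
The second statement uses the standard inclusion $\operatorname{supp}\Psi\subset[0,(1+\sqrt c)^2\|\Sigma\|]$. For $T\ge T_0$, it follows that $Z(f)=Z(f_T)$ with probability at least $1-C_K/n$.

### Proof of Theorem 2

For tame $f$, combine Propositions 7 and 8 with (2), using $d\le2$ on $\mathcal E^c$.

For general $f$, put $T_*=8(1+c)\|\Sigma\|$. We claim that $\mathcal N_{f_T}(M,V)$ is the same for all $T>T_*$.

The kernels $M,V$ are holomorphic off the real axis and polynomially bounded. By Stokes' theorem, their integrals against $\omega_f$ do not depend on the choice of almost analytic extension. In particular these integrals are linear in each test function.

For $\operatorname{Re}z>T_*$ we have $|m|\,\|\Sigma\|\le1/(6+6c)$. There $bD=m(I+m\Sigma)^{-1}$ is holomorphic, and $a(z,\bar z)\le c/(5+5c)^2<1$. So $M$ and $V(\cdot,w)$ extend holomorphically to this half-plane. The difference of two functions $f_T'$ has an almost analytic extension supported in it, and so contributes zero. This proves the claim.

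Chebyshev's inequality in the top eigendirection of $\Sigma$ gives $\|S\|>\|\Sigma\|-1$ with probability at least $1-C_K/n$. Together with (17), this shows that $T_*<\hat T\le T_1$ with probability at least $1-C_K/n$, for some integer $T_1=T_1(K)>\max(T_0,T_*)$. Apply Proposition 7 to $f_{T_1}$, and apply Proposition 8 and (2) to each of the finitely many $f_T$ with $T_*<T\le T_1$. ∎

### Proof of Theorem 1

**Step 1: the bootstrap laws belong to the class.** Let $|\theta|\le L$ and $y_j=e_j\sqrt{1+(B\zeta)_j}$. Then $\mathbb Eyy^\top=I$, and
$$y^\top Ay-\operatorname{tr}A=\sum_jA_{jj}(B\zeta)_j+\sum_{j\ne k}A_{jk}|y_jy_k|\,e_je_k.$$
Apply Khintchine's inequality to the first sum. Given $\zeta$, apply Bonami's inequality to the second. The $L^4$ norm is at most $C(1+L)\|A\|_F$, so $\mathbb P_\theta\in\mathcal P(K')$ with $K'=K'(K,L)$.

Up to permutation of indices, the only nonzero fourth cumulants of $y$ are $\kappa_{jjkk}=(BB^\top-2I)_{jk}$. Hence $\|\kappa\|_F^2\le C_Lp$ under $\mathbb P_\theta$, and the omitted kernel $\lambda$ is $O(1/n)$. Proposition 7, (2) and (17) now give, for fixed $T\ge T_0(K')$,
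$$d\big(\mathcal L_\theta(Z(f)),\mathcal N_{f_T}(M_\theta,V_\theta)\big)\le C_{K,L,f,T}\,n^{-1/2}.\tag{18}$$

**Step 2: the family approximates the true kernels.** In this step the exponent in $O(\cdot)$ may depend on $\alpha$. The kernels are rotation invariant, so take $\Sigma=\operatorname{diag}(\sigma)$. Let $\Gamma_{jk}=\operatorname{Cov}(y_j^2,y_k^2)$ under the true law. By (Q), $\|\Gamma\|\le K^2$. Also
$$\gamma=h^\top\Gamma h'/n,\qquad h_j=\frac{b\sigma_j}{b\sigma_j-z}.$$

Choose $E\in\mathbb R^{p\times r}$ so that $EE^\top$ is the orthogonal projection onto the span of the vectors $\Gamma^{1/2}(\sigma_j^l)_{j\le p}$, $0\le l<r$. Put $B_0=\Gamma^{1/2}E$, so that $\|B_0\|\le K$.

Since $|bu-z|\ge\eta$ for $u\geq 0$, each fixed derivative of $u\mapsto bu/(bu-z)$ is $O(1)$ on $[0,K]$. By Jackson's theorem, for any fixed $N$ this function is within $O(r^{-N})$ of a polynomial of degree less than $r$. Choosing $N$ large,
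$$\gamma-\frac{h^\top B_0B_0^\top h'}n=\frac{h^\top\Gamma^{1/2}(I-EE^\top)\Gamma^{1/2}h'}n=O(r^{-2N})=O(n^{-\alpha}).$$

Obtain $B$ from $B_0$ by setting to zero every row of $\ell^1$ norm greater than 1. Such a row has squared Euclidean norm greater than $1/r$, and $\|B_0\|_F^2\le K^2r$. So at most $K^2r^2$ rows change. Hence $\|B\|\le K$ and $|(B-B_0)^\top h|=O(r)$. The quadratic form changes by $O(r/\sqrt n)=O(n^{-\alpha})$.

Thus $\theta^\circ=(\sigma,B)$ is a parameter with $|\theta^\circ|\le K$ and
$$m_{\theta^\circ}=m,\qquad a_{\theta^\circ}=a,\qquad\gamma_{\theta^\circ}=\gamma+O(n^{-\alpha}).$$
By hypothesis, $\lambda=O(\|\kappa\|_F^2/n^2)=O(n^{-\alpha})$. So $M_{\theta^\circ}-M$ and $V_{\theta^\circ}-V$ are $O(n^{-\alpha})$.

**Step 3: the fit.** Take $L_0=L_0(K,\alpha)\ge K$ large, and put
$$W=\mathcal D_{L_0}(\theta^\circ)+\|\hat M-M\|_{(L_0)}+\|\hat V-V\|_{(L_0)}.$$
Step 2 and Proposition 8 give $\mathbb EW1_{\mathcal E}\le Cn^{-\alpha}$. For an integer $L\ge L_0$, the event $\{W\le Ln^{-\alpha}\}$ therefore has probability at least $1-C/L-K/n^2$.

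The norms $\|\cdot\|_{(L)}$ decrease in $L$. On this event $\theta^\circ$ is feasible at level $L$, so $\hat L\le L$. It follows that $|\hat\theta|\le L$ and $\mathcal D_L(\hat\theta)\le Ln^{-\alpha}$. Hence
$$\|M_{\hat\theta}-M\|_{(L)}+\|V_{\hat\theta}-V\|_{(L)}\le2Ln^{-\alpha}.$$
Take $T\ge\max(T_0(K),T_0(K'))$. Combine this bound with (2), (18), and Proposition 7 and (17) for the true law. The distance in the theorem is then at most $C_{K,L,f}\,n^{-\alpha}$.

Finally choose $L$ with $C/L\le\delta/2$. The finitely many $n$ with $K/n^2>\delta/2$ are covered by enlarging the constant. ∎

### Proof of Theorem 3

Let $x=\xi u$, with $u$ uniform on the unit sphere and $\xi^2=p+\sqrt p\,W$. Here $W\in\{-1,0,1\}$ is symmetric and independent of $u$, with $\mathbb P(W\ne0)=\phi$. Section 7 places these laws in $\mathcal P(K)$ for an absolute $K$.

We have $Z=\sqrt{2/n}\sum_iW_i$, so
$$\mathbb E\cos Z=(1-\phi e_n)^n,\qquad e_n=1-\cos\sqrt{2/n}\in\Big[\frac1{2n},\frac1n\Big].$$
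The derivative in $\phi$ has absolute value at least $1/(2e)$. Take $\phi=1/2$ and $\phi=1/2+1/(4\sqrt n)$. The two laws of $Z$ are then at distance at least $1/(22\sqrt n)$.

The Kullback–Leibler divergence per observation is at most the $\chi^2$ divergence, which is $1/(4n)$. By Pinsker's inequality, the two sample laws are within $1/2$ in total variation. Le Cam's two-point argument concludes the proof. ∎

### Proof of Theorem 4

Here all constants depend on $K$ and $f$. Put $\Delta_i=\operatorname{tr}f(S)-\operatorname{tr}f(S-v_iv_i^\top)$. Interlacing gives $|\Delta_i|\le\|f'\|_{L^1}$. By (1) and (14),
$$\Delta_i=\int\omega_f\operatorname{Log}(1+q_i)=\text{const}-\int\omega_f\ell_i.$$

Deleting sample $j$ changes $R^{(i)}$ by a rank-one matrix of norm $O(1)$ that is independent of $v_i$. By the fourth-moment assumption, it changes $q_i$, and hence $\Delta_i$, by $O_2(1/n)$. Efron–Stein conditional on $x_i$ gives
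$$\Delta_i=\mathbb E\Delta_i+g_i+O_2(n^{-1/2}),\qquad g_i=\mathbb E(\Delta_i\mid x_i)-\mathbb E\Delta_i.\tag{19}$$
The $g_i$ are i.i.d., centered and bounded.

The $i$-th Doob martingale difference of $Z(f)$ equals that of $\Delta_i$. By (19) and orthogonality,
$$Z(f)-\mathbb EZ(f)=\sum_ig_i+O_2(1).$$
So $\varsigma_0=(n\mathbb Eg_1^2)^{1/2}$ satisfies $\varsigma_0=\varsigma+O(1)$, and $\varsigma=O(\sqrt n)$. We may assume $\varsigma\ge1$. Lindeberg replacement shows that the law of $(Z(f)-\mathbb EZ(f))/\varsigma$ is within $O(1/\varsigma)$ of $N(0,\varsigma_0^2/\varsigma^2)$.

The contribution of $\hat J$ to the estimated variance is $J=\sum_i(\Delta_i-\bar\Delta)^2$. By (19) and the triangle inequality, $\sqrt J=(\sum_ig_i^2)^{1/2}+O_2(1)$. Since $\operatorname{Var}\sum_ig_i^2=O(\varsigma_0^2)$, we get $\sqrt J=\varsigma_0+O_2(1)$.

The event $\{\operatorname{tr}S\le2K^3n\}$ has probability at least $1-1/n$, and on it $1/\hat m$ and $\hat t$ are $O(1)$. The proof of (15) gives $G_{ij}=O_4(n^{-1/2})$, so $Q=O_1(1)$. On this event we therefore have $\hat V-\hat J=O_1(1)$, and hence $\hat\varsigma=\varsigma_0+O_1(1)$. To conclude, use $d(N(0,s_1^2),N(0,s_2^2))\le|s_1-s_2|$. ∎

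## 7. Examples

For each vector $y$ below we verify (Q) and $\|\kappa^y\|_F^2\lesssim p$, where $\kappa^y$ is the tensor $\kappa$ for $y$. Since $\|\kappa\|_F\le\|\Sigma\|^2\|\kappa^y\|_F$, Theorems 1 and 2 then apply whenever $\|\Sigma\|$ and $p/n$ are bounded.

**Independent components.** Let $y$ have independent standardized coordinates with bounded eighth moments. Then (Q) is [BS10, Lemma B.26], and $\kappa^y$ is diagonal with bounded entries.

**Poincaré inequality.** Let $y$ be centered and isotropic, with $\operatorname{Var}\varphi(y)\le C_P\,\mathbb E|\nabla\varphi(y)|^2$ for all locally Lipschitz $\varphi$. Applying this to $(\varphi-\mathbb E\varphi)^2$ gives $\|\varphi-\mathbb E\varphi\|_{L^4}\lesssim\|\nabla\varphi\|_{L^4}$. Taking first $\varphi=|Ay|$ and then $\varphi=y^\top Ay$ gives (Q).

For the cumulant, put $\psi_i=\sum_{jkl}\kappa^y_{ijkl}(y_jy_ky_l-3y_j\delta_{kl})$. Then
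$$\sum_i\mathbb Ey_i\psi_i=\|\kappa^y\|_F^2,\qquad\partial_j\psi_i=3\sum_{kl}\kappa^y_{ijkl}(y_ky_l-\delta_{kl}).$$
The Poincaré inequality and (Q) give $\sum_i\operatorname{Var}\psi_i\lesssim\|\kappa^y\|_F^2$. By Cauchy–Schwarz, $\|\kappa^y\|_F^2\lesssim\sqrt p\,\|\kappa^y\|_F$, as required. This case includes the uniform law on the sphere of radius $\sqrt p$, for $p\geq2$.

All constants here are polynomial in $C_P$. Every centered isotropic log-concave law has $C_P\lesssim\log(p+1)$ [K]. So for all such $y$ and tame $f$, Theorem 2 gives the rate $n^{-1/2}(\log n)^{C}$.

**Random radius.** Let $y$ be as above. Let $\varrho\ge0$ be independent of $y$, with $\mathbb E\varrho=1$ and $\|\varrho-1\|_{L^4}\lesssim p^{-1/2}$. Then $\sqrt\varrho\,y$ satisfies (Q), because
$$\varrho\,y^\top Ay-\operatorname{tr}A=\varrho(y^\top Ay-\operatorname{tr}A)+(\varrho-1)\operatorname{tr}A,\qquad|\operatorname{tr}A|\le\sqrt p\,\|A\|_F.$$
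Its fourth cumulant is $\mathbb E\varrho^2\,\kappa^y+\operatorname{Var}(\varrho)\,\Pi$, where $\Pi$ is the sum of the three pairings and $\|\Pi\|_F\le3p$. So the cumulant bound is preserved. Taking $y$ uniform on the sphere and $\varrho=\xi^2/p$ gives every model in [WL].
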